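\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CW}{\mathcal{W}}
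\newcommand{\Poly}{\mathcal{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CS}{C_{\mathrm S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\rule{\linewidth}{0.5pt}\\[0.3cm]
\large Sharp Sobolev Inequalities and Hypercontractivity\\ for Free Langevin Dynamics\\
\rule{\linewidth}{0.5pt}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the free Langevin semigroup of a fully $K$-convex potential, $K>0$, satisfies Gross's logarithmic Sobolev inequality and is hypercontractive from Nelson's time onwards. Both results come from an $L^3$ Sobolev inequality whose exponent and constant are optimal. For potentials that are merely convex, we prove that the Poincar\'e, logarithmic Sobolev, and Sobolev constants agree up to universal factors, whatever the number of variables. In the absence of convexity, the logarithmic Sobolev and Sobolev inequalities can fail, but they remain equivalent.
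\end{abstract}

\tableofcontents

\section{Introduction}

Nelson \cite{Nelson} found the exact time after which the Ornstein--Uhlenbeck semigroup is a contraction from $L^p$ to $L^q$, and Gross \cite{Gross} identified the logarithmic Sobolev inequality as the infinitesimal form of this property. By the criterion of Bakry and \'Emery \cite{BE,BGL}, both statements persist for every uniformly convex potential on Euclidean space. In that setting the chain rule makes Gross's inequality equivalent to its modified version, which expresses exponential decay of entropy. For noncommutative semigroups the modified inequality is in general weaker, and it does not give hypercontractivity.

This article concerns the free Langevin semigroup $P_t=e^{-tA}$ of a self-adjoint noncommutative polynomial $V$ in $m$ variables. Its Dirichlet form is $\CE(f)=\|\partial f\|^2$, where $\partial$ is the free difference quotient and the norm is computed in a law $\omega$ solving the Schwinger--Dyson equation for $V$. Chandra, Gordina, and Peev \cite{CGP} call $V$ fully $K$-convex when its tensor-valued Hessian is bounded below by $K$. For $K>0$ they prove the modified logarithmic Sobolev inequality
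\begin{equation}\label{eq:MLSI}
\Ent(\rho)\le\frac1{2K}\,\CE(\rho,\log\rho)\;,
\end{equation}
assuming in addition that the free stochastic differential equation defines a stationary symmetric semigroup and that the polynomials are a core for $A^{3/2}$. They leave Gross's inequality and hypercontractivity as an open problem.

For quadratic $V$, these two properties are theorems of Biane \cite{Biane}, and ultracontractive bounds and Sobolev embeddings are known from \cite{Biane,Bozejko}. For small perturbations of a quadratic potential, such estimates can be carried over by free monotone transport \cite{GS}, with a loss in the constants; see the introduction of \cite{DiezKLS}. Beyond this regime, Diez proved the Poincar\'e inequality with constant $1/K$ \cite{DiezObata}. More recently he showed that $A$ has compact resolvent when $K>0$, and that the Poincar\'e constant is at most a universal multiple of the norm of the covariance matrix when $K=0$ \cite{DiezKLS}.

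We solve the problem of \cite{CGP} by proving an inequality which has no classical counterpart. If $V$ is fully $K$-convex with $K>0$, then
\begin{equation}\label{eq:intro}
\|f\|_3^2\le\|f\|_2^2+\frac1K\,\CE(f)\;.
\end{equation}
From \eqref{eq:intro} we derive the sharp inequality for every exponent between $1$ and $3$ (Theorem~\ref{thm:sharp}). In particular,
\[
\Ent(f^*f)\le\frac2K\,\CE(f)\;,\qquad
\|P_t\|_{p\to q}\le1\quad\text{whenever}\quad e^{2Kt}\ge\frac{q-1}{p-1}\;,
\]
and $\|P_t\|_{1\to\infty}\le(1-e^{-Kt/3})^{-3}$. The semicircular law shows that the exponent $3$, the constants $1/K$ and $2/K$, and the hypercontractivity time cannot be improved. Inequality \eqref{eq:MLSI} is a consequence. We need neither the stochastic differential equation nor the core hypothesis, and the results hold for every tuple with Lipschitz conjugate variables in the sense of Dabrowski \cite{Dab}.

Strict convexity turns out to be unnecessary. Let $\CP$ be the Poincar\'e constant, which is always finite in free probability. If $V$ is fully $0$-convex, or even fully $(-10^{-6}/\CP)$-convex, then
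\[
\|f\|_3^2\le\|f\|_2^2+10^6\,\CP\,\CE(f)
\]
for every $m$ (Theorem~\ref{thm:convex}). This applies, for instance, to the two $0$-convex quartic potentials considered in \cite{CGP}. The classical analogue is false even for the logarithmic Sobolev inequality, as the two-sided exponential law shows. Finally, for an arbitrary potential, Gross's inequality with some constant is equivalent to the $L^3$ inequality with some constant (Theorem~\ref{thm:general}), and there is a quartic potential for which both fail.

The proofs follow the variational approach of Rothaus \cite{Rothaus}, in which the Euler--Lagrange equation of an extremal is tested against the generator. Yao \cite{Yao} implemented this approach in tracial von Neumann algebras, starting from a compact Sobolev embedding, to reprove the sharp logarithmic Sobolev inequality for free groups of Xie and Zhang \cite{XZ}. Cubic inequalities were used as a route to sharp logarithmic ones on cycles by Frank and Ivanisvili \cite{FI}. Here no embedding is available at the outset, so we work with almost extremal elements of a regularised problem. The decisive fact is that the free Bochner formula contains two copies of $A$, one for each tensor factor. The same fact underlies the compactness theorem of \cite{DiezKLS}. When $K\le0$ we also use coassociativity of $\partial$, as does the bound on $\CP$ in that paper.

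Section~\ref{sec:notation} sets up notation, and Section~\ref{sec:comm} explains the mechanism by comparison with the commutative case. Section~\ref{sec:gamma} collects the calculus of the closed gradient. The variational argument occupies Section~\ref{sec:extremal}, and the inequalities are deduced in Section~\ref{sec:ineq}.

\section{Notation}\label{sec:notation}

\subsection{Noncommutative \texorpdfstring{$L^p$}{Lp}-Spaces}

Let $\CM$ be a von Neumann algebra with a faithful normal tracial state $\omega$, generated by self-adjoint elements $X=(X_1,\dots,X_m)$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\CM,\omega)$, and $\CH=L^2$ with $\ip ab=\omega(a^*b)$. We set
\[
\Var(f)=\|f-\omega(f)\|_2^2\;,\qquad \Ent(\rho)=\omega(\rho\log\rho)-\omega(\rho)\log\omega(\rho)\;.
\]
Since $\CM$ is finite, $|f|$ and $|f^*|$ are conjugate by a unitary of $\CM$.

\subsection{Tensor Products}\label{ss:tensor}

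The Hilbert space $\CK=(\CH\otimes\CH)^m$, with norm $\|\cdot\|$, is an $\CM$-bimodule under $a(x\otimes y)b=ax\otimes yb$. We denote the left and right actions of $a$ by $\mathsf L_a$ and $\mathsf R_a$. The antiunitary $(x\otimes y)^\dagger=y^*\otimes x^*$ satisfies $(aZb)^\dagger=b^*Z^\dagger a^*$. The product of $\CM\,\overline\otimes\,\CM^{\mathrm{op}}$ is written $(a\otimes b)\#(c\otimes d)=ac\otimes db$.

Given an orthonormal basis $(e_k)$ of $\CH$, expand $Z\in\CK$ as $Z_i=\sum_kh_{ik}\otimes e_k=\sum_ke_k\otimes h'_{ik}$. If $q$ is the quadratic form of a self-adjoint operator $S\ge0$ on $\CH$, then the forms of $S\otimes\Id$ and $\Id\otimes S$ are
\[
q^\fl(Z)=\sum_{i,k}q(h_{ik})\;,\qquad q^\fr(Z)=\sum_{i,k}q(h'_{ik})\;.
\]
An inequality between quadratic forms on $\CH$ can therefore be applied in either tensor factor.

\subsection{Free Difference Quotients}

Let $\Poly$ be the algebra of noncommutative polynomials in $X$. The free difference quotient $\partial_i\colon\Poly\to\Poly\otimes\Poly$ is the derivation with $\partial_iX_j=\delta_{ij}1\otimes1$, and $\partial=(\partial_1,\dots,\partial_m)$. It is well defined under Assumption~\ref{ass} below. On monomials one checks that $\partial(a^*)=(\partial a)^\dagger$ and that coassociativity holds:
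\begin{equation}\label{eq:coass0}
(\partial_j\otimes\Id)\partial_i=(\Id\otimes\partial_i)\partial_j\;.
\end{equation}

\section{The Commutative Computation}\label{sec:comm}

This section is formal and serves only as motivation. Let $A=-\Delta+\nabla V\cdot\nabla$ on $\mathbb R^m$ with $\operatorname{Hess}V\ge K$. Suppose that $\lambda\|h\|_3^2\le\CE(h)+\lambda\|h\|_2^2$ held for all $h$, with equality at a non-constant $f\ge0$ such that $\|f\|_3=1$. Then $Af+\lambda f=\lambda f^2$. Differentiating and pairing with $U=\nabla f$ gives
\[
\CE(U)+(K+\lambda)\|U\|^2\le2\lambda\ip U{fU}\;.
\]
By H\"older's inequality, the assumed inequality bounds $\lambda\ip U{fU}$ by $\CE(U)+\lambda\|U\|^2$. This absorbs only half of the right-hand side, and nothing follows. Indeed, Gaussian measure satisfies no Sobolev inequality.

In free probability the derivative of $f^2$ is $fU+Uf$, and $\CE(U)$ is replaced by $\CE^\fl(U)+\CE^\fr(U)$. Each of the two terms $fU$ and $Uf$ is absorbed by the energy of its own tensor factor, which leaves $K+\lambda\le2\lambda$. So there should be no non-constant extremal when $\lambda<K$.

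\section{Free Langevin Dynamics and Gamma Calculus}\label{sec:gamma}

\subsection{Dirichlet Form and Semigroup}

Elements $\xi_1,\dots,\xi_m\in\CH$ are \emph{conjugate variables} for $X$ if $(\omega\otimes\omega)(\partial_ia)=\omega(\xi_ia)$ for all polynomials $a$. In that case $\partial$ is well defined and closable, and $\Poly\otimes\Poly\subset D(\partial_i^*)$; see \cite{Voi}. We write $\partial\colon\CD\to\CK$ for the closure, and set
\[
\CE(f,g)=\ip{\partial f}{\partial g}\;,\qquad\CE(f)=\CE(f,f)\;,\qquad A=\partial^*\partial\;,\qquad P_t=e^{-tA}\;.
\]
The maps $P_t$ are unital, completely positive, and trace-preserving \cite{CS}, so they contract every $L^p$. The following is our only standing hypothesis.

\begin{assumption}[Lipschitz Conjugate Variables]\label{ass}
The conjugate variables exist, belong to $\CD$, and satisfy $\partial_i\xi_j\in\CM\,\overline\otimes\,\CM^{\mathrm{op}}$ for all $i,j$.
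\end{assumption}

The Schwinger--Dyson equation for a polynomial $V$ says that $\xi_i$ is the cyclic derivative $D_iV$, so it implies Assumption~\ref{ass}. Under the hypotheses of \cite{CGP} this equation holds, and the semigroup studied there is $P_t$; see \cite[Sections~4.2 and~5.2]{CGP}.

\begin{definition}[Optimal Constants]
We let $\CP$, $\CLS$, and $\CS$ be the smallest constants in $(0,\infty]$ such that, for all $f\in\CD$,
\[
\Var(f)\le\CP\,\CE(f)\;,\qquad\Ent(f^*f)\le2\CLS\,\CE(f)\;,\qquad\|f\|_3^2\le\|f\|_2^2+\CS\,\CE(f)\;.
\]
\end{definition}

Voiculescu's free Poincar\'e inequality states that $\CP<\infty$; see \cite[Section~6.2]{CGP}. In particular, $\ker A=\mathbb C1$.

\subsection{Chain Rules}

The first lemma is standard, cf.\ \cite{CS}. We include the argument because we need a function with corners.

\begin{lemma}[Chain Rule]\label{lem:chain}
Let $\phi\colon\mathbb R\to\mathbb R$ be Lipschitz and right-differentiable. Let $\phi^{[1]}(x,y)=\frac{\phi(x)-\phi(y)}{x-y}$, with the right derivative as its value on the diagonal. If $f=f^*\in\CD$, then $\phi(f)\in\CD$ and
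\[
\partial\phi(f)=\phi^{[1]}(\mathsf L_f,\mathsf R_f)\,\partial f\;.
\]
The same holds for self-adjoint $2\times2$ matrices over $\CD$, with $\partial$ acting entrywise.
\end{lemma}

\begin{proof}
For polynomial $f$ and $\phi$ this is the Leibniz rule. Uniform approximation of $\phi'$ on a compact interval extends it to Lipschitz $\phi\in C^1$. For general $f$, take self-adjoint polynomials $f_n\to f$ in the graph norm. Then $\phi(f_n)\to\phi(f)$ in $\CH$, and $\mathsf L_{f_n}$ and $\mathsf R_{f_n}$ converge in the strong resolvent sense. As $\phi^{[1]}$ is bounded and continuous, $\phi^{[1]}(\mathsf L_{f_n},\mathsf R_{f_n})$ converges strongly, and we conclude because $\partial$ is closed. Finally, a general $\phi$ is the uniform limit of the $C^1$ functions $\delta^{-1}\int_0^\delta\phi(\cdot+r)\dd r$, whose divided differences converge boundedly and pointwise to $\phi^{[1]}$. The proof for matrices is the same.
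\end{proof}

For $f\in\CD$ put $\hat f=\left(\begin{smallmatrix}0&f\\f^*&0\end{smallmatrix}\right)$, so that $|\hat f|=\operatorname{diag}(|f^*|,|f|)$. The choice $\phi(x)=|x|$ gives
\begin{equation}\label{eq:modulus}
\CE(|f|)+\CE(|f^*|)\le2\,\CE(f)\;.
\end{equation}

\begin{lemma}[Truncated Square]\label{lem:square}
Let $w(x)=\min(cx,R)$ with $c,R>0$. For $f\in\CD$, set $W=w(|f^*|)$ and $W'=w(|f|)$. Then $Wf\in\CD$ and, for all $Z\in\CK$,
\[
\Re\ip Z{\partial(Wf)}\le\ip Z{WZ+ZW'}+2R\,\|Z\|\,\|Z-\partial f\|\;.
\]
\end{lemma}

\begin{proof}
Let $\phi(x)=x\,w(|x|)$. We claim that
\begin{equation}\label{eq:divided}
0\le\phi^{[1]}(x,y)\le w(|x|)+w(|y|)\le2R\;.
\end{equation}
The lower bound holds because $\phi$ is increasing. For $0\le y<x$, the middle inequality reduces to $y\,w(x)\le x\,w(y)$, which is clear. Two non-positive arguments are handled by oddness. For arguments of opposite signs, $\phi^{[1]}(x,y)$ is a weighted mean of $w(|x|)$ and $w(|y|)$. The diagonal follows by taking limits.

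Put $\hat Z=\left(\begin{smallmatrix}0&Z\\Z^\dagger&0\end{smallmatrix}\right)$ and $G=\phi^{[1]}(\mathsf L_{\hat f},\mathsf R_{\hat f})$. Since $\phi(\hat f)=\widehat{Wf}$, Lemma~\ref{lem:chain} gives
\[
2\Re\ip Z{\partial(Wf)}=\ip{\hat Z}{G\hat Z}+\ip{\hat Z}{G(\partial\hat f-\hat Z)}\;,
\]
where inner products of matrices are summed over the entries. By \eqref{eq:divided}, the first term is at most $\ip{\hat Z}{w(|\hat f|)\hat Z+\hat Zw(|\hat f|)}=2\ip Z{WZ+ZW'}$, and the second is at most $4R\|Z\|\|Z-\partial f\|$.
\end{proof}

\subsection{Hessian and Bochner Formula}

The \emph{Hessian} is the bounded operator on $\CK$ given by $(TZ)_i=\sum_jZ_j\#\partial_i\xi_j$.

\begin{definition}[Full Convexity]
Let $K\in\mathbb R$. The tuple $X$ is \emph{fully $K$-convex} if $\Re\ip Z{TZ}\ge K\|Z\|^2$ for all $Z\in\CK$.
\end{definition}

For $\xi=DV$, this is obtained from the operator inequality defining full $K$-convexity in \cite{CGP} by taking the trace. The two conditions are equivalent, because matrices over the enveloping algebra act faithfully on $\CK$. Taking the trace shows that the partial $K$-convexity of \cite{CGP} implies it as well. It is also the condition $CD(K,\infty)$ of \cite{DiezObata,DiezKLS}. Replacing $X$ by $cX$ divides $\CE$, $A$, and $T$ by $c^2$, and we use this rescaling freely.

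Let $A^e$ be the self-adjoint operator $A\otimes\Id+\Id\otimes A$, acting componentwise on $\CK$. We quote the following result, which involves no core hypothesis.

\begin{proposition}[Commutator Identity, {\cite[Lemma~19]{Dab}}]\label{prop:dab}
Under Assumption~\ref{ass}, if $u\in D(A^{3/2})$, then $\partial u\in D(A^e)$ and $\partial Au=(A^e+T)\partial u$.
\end{proposition}

\begin{corollary}[Bochner Formula]\label{cor:bochner}
Let $u\in D(A^{3/2})$ and $U=\partial u$. Then
\begin{equation}\label{eq:bochner}
\|Au\|_2^2=\CE^\fl(U)+\CE^\fr(U)+\Re\ip U{TU}\;.
\end{equation}
Moreover, $(\partial_j\otimes\Id)U_i=(\Id\otimes\partial_i)U_j$ for all $i,j$, so that $\CE^\fl(U)=\CE^\fr(U)$.
\end{corollary}

\begin{proof}
Pairing the commutator identity with $U$ gives \eqref{eq:bochner}. For $a,b,c\in\Poly$, the identity
\[
\ip{\partial_j^*(a\otimes b)\otimes c}{\partial_iu}=\ip{a\otimes\partial_i^*(b\otimes c)}{\partial_ju}
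\]
holds for $u\in\Poly$ by \eqref{eq:coass0}, and hence for $u\in\CD$ by continuity. Since $\CE^\fl(U)$ and $\CE^\fr(U)$ are finite, the adjoints may be moved to the other side.
\end{proof}

\section{Almost Extremal Elements}\label{sec:extremal}

Fix $\lambda>0$ and $\kappa\in[-\lambda,1)$. Let $\Pi=\mathbf 1_{[0,1)}(A)$ and $\Pi^\perp=\Id-\Pi$, and define
\[
B=A-\kappa\,\Pi^\perp+\lambda\,\Pi\;.
\]
This is a positive function of $A$ with bounded inverse. Its quadratic form, written $B(h)$, is equivalent to the squared graph norm on $\CD$, and $B(h^*)=B(h)$. For $Z\in\CK$ we write $Z=Z_{00}+Z_{01}+Z_{10}+Z_{11}$, where the index $0$ stands for $\Pi$ and the index $1$ for $\Pi^\perp$. For example, $Z_{10}=(\Pi^\perp\otimes\Pi)Z$.

Given $\sigma\in(0,\lambda]$, we study what happens when the inequality
\begin{equation}\label{eq:target}
\sigma\|h\|_3^2\le B(h)\qquad\text{for all }h\in\CD
\end{equation}
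is false.

\subsection{Construction}

\begin{proposition}[Almost Extremal Elements]\label{prop:extremal}
Suppose that \eqref{eq:target} is false. Then there are $\varepsilon>0$ and $s\in(0,\sigma)$ with the following properties, where
\[
\tn W=\bigl(\|W\|_3^3+\varepsilon\|W\|_\infty^3\bigr)^{1/3}\;,\qquad\CW=\{W\in\CM_+:\tn W\le s\}\;.
\]
\begin{enumerate}
\item[(i)] For all $W\in\CW$ and $h\in\CD$, we have $\ip h{Wh}\le B(h)$ and $\ip h{hW}\le B(h)$.
\item[(ii)] There are $f_n\in\CD$ and functions $w_n(x)=\min(c_nx,R_n)$, with $c_n,R_n>0$ and $\sup_nR_n<\infty$, such that $W_n=w_n(|f_n^*|)$ and $W_n'=w_n(|f_n|)$ lie in $\CW$, $B(f_n)=1$, and $\ip{f_n}{W_nf_n}\to1$.
\item[(iii)] The elements $u_n=B^{-1}(W_nf_n)$ lie in $D(A^{3/2})$. They satisfy $B(u_n)\le1$, $B(u_n-f_n)\to0$, and $\liminf_n\|\partial u_n\|>0$.
\item[(iv)] Omit the index $n$, and put $U=\partial u$ and $J=\Re\ip U{TU}$. The forms
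\[
Q^\fl(Z)=B^\fl(Z)-\ip Z{WZ}\;,\qquad Q^\fr(Z)=B^\fr(Z)-\ip Z{ZW'}
\]
are non-negative, and as $n\to\infty$,
\begin{equation}\label{eq:key}
Q^\fl(U)+Q^\fr(U)+J+(\kappa+\lambda)\|U_{11}\|^2\le\lambda\|U\|^2+(\kappa+\lambda)\|U_{00}\|^2+o(1)\;.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The possibly infinite quantity $\|h\|_3^2$ is the supremum of $\omega(Whh^*)=\ip h{Wh}$ over $W\in\CM_+$ with $\|W\|_3\le1$. Hence there are $h\in\CD$, $W\in\CM_+$, and $\varepsilon>0$ with $\sigma\ip h{Wh}>\tn W\,B(h)$. Fix this $\varepsilon$, and let $s$ be the largest constant such that
\begin{equation}\label{eq:defs}
s\ip h{Wh}\le\tn W\,B(h)\qquad\text{for all }W\in\CM_+\,,\ h\in\CD\;.
\end{equation}
Then $s<\sigma$. Also $s>0$, because $\ip h{Wh}\le\varepsilon^{-1/3}\tn W\,\|h\|_2^2$. This gives the first inequality of (i), and replacing $h$ by $h^*$ gives the second.

(ii) By maximality of $s$, there are non-zero $W_n^0\in\CW$ and $f_n\in\CD$ with $B(f_n)=1$ and $\ip{f_n}{W_n^0f_n}\to1$. Fix $n$ and omit it. Let $R=\|W^0\|_\infty\le s\varepsilon^{-1/3}$, let $\mu$ be the distribution of $|f^*|$, and write $w^c(x)=\min(cx,R)$. The conditional expectation of $W^0$ onto the algebra generated by $|f^*|$ has the form $v(|f^*|)$, where
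\[
0\le v\le R\;,\qquad\int v^3\dd\mu\le\|W^0\|_3^3\;,\qquad\int x^2v\dd\mu=\ip f{W^0f}\;.
\]
Suppose first that $\int(w^c)^3\dd\mu=\|W^0\|_3^3$ for some $c>0$. The function $y\mapsto c^2x^2y-y^3/3$ is maximised on $[0,R]$ at $y=w^c(x)$. Integrating this comparison gives $\int x^2w^c\dd\mu\ge\int x^2v\dd\mu$.

Otherwise, by continuity, $\int(w^c)^3\dd\mu<\|W^0\|_3^3$ for every $c>0$. As $c\to\infty$, the integral $\int x^2w^c\dd\mu$ tends to $R\|f\|_2^2\ge\ip f{W^0f}$.

In both cases we can choose $c_n$ so that $W_n\in\CW$ and $\ip{f_n}{W_nf_n}\ge\ip{f_n}{W_n^0f_n}-1/n$. The element $W_n'$ is unitarily conjugate to $W_n$, so it also lies in $\CW$.

(iii) Lemma~\ref{lem:square} gives $Bu=Wf\in\CD$, and so $u\in D(A^{3/2})$. By Cauchy--Schwarz and (i),
\[
B(u)=\ip u{Wf}\le\ip u{Wu}^{1/2}\ip f{Wf}^{1/2}\le B(u)^{1/2}\;.
\]
Thus $B(u)\le1$ and $B(u-f)\le2-2\ip f{Wf}\to0$.

Suppose that $\CE(u)\to0$ along a subsequence. Then $\CE(f)$ and $\Var(f)$ tend to zero, so $\lambda|\omega(f)|^2\to1$. As the $W_n$ are uniformly bounded,
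\[
\ip f{Wf}=|\omega(f)|^2\omega(W)+o(1)\le s/\lambda+o(1)\;.
\]
This contradicts (ii), since $s<\lambda$.

(iv) Non-negativity follows from (i) and Section~\ref{ss:tensor}. Since $B=A-\kappa+(\kappa+\lambda)\Pi$ and $\kappa+\lambda\ge0$, formula \eqref{eq:bochner} gives
\[
\ip U{\partial Bu}=\|Au\|_2^2-\kappa\|U\|^2+(\kappa+\lambda)\CE(\Pi u)\ge\CE^\fl(U)+\CE^\fr(U)+J-\kappa\|U\|^2\;.
\]
By Lemma~\ref{lem:square} and (iii), the left-hand side is at most $\ip U{WU+UW'}+o(1)$. It remains to substitute
\[
B^\fl(U)+B^\fr(U)=\CE^\fl(U)+\CE^\fr(U)-2\kappa\|U\|^2+(\kappa+\lambda)\bigl(\|U\|^2+\|U_{00}\|^2-\|U_{11}\|^2\bigr)\;.\qedhere
\]
\end{proof}

\subsection{A Frequency Bound}\label{ss:frequency}

This subsection is needed only when $K\le0$. In that case the term $\|U_{11}\|^2$ in \eqref{eq:key} has to play the role of the curvature. We fix
\begin{equation}\label{eq:parameters}
\kappa=10^{-2}\;,\qquad\lambda=10^{-6}\;,
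\end{equation}
and assume that $N=\|\Pi\|_{2\to3}$ is finite. Note that $N\ge1$ and $(1-\kappa)A\le B\le A+\lambda$. We remain in the situation of Proposition~\ref{prop:extremal}.

The first lemma improves (i) for elements whose gradient has low frequency in the first tensor factor.

\begin{lemma}[One-Sided Estimate]\label{lem:onesided}
For all $W\in\CW$ and $h\in\CD$,
\[
\ip h{Wh}\le\lambda\bigl(1+(4N)^6\bigr)\|h\|_2^2+\tfrac12\CE(h)+8\|(\Pi^\perp\otimes\Id)\partial h\|^2\;.
\]
\end{lemma}

\begin{proof}
By density we may take $0\ne h\in\Poly$. Put $b=(4N)^3\|h\|_2$ and $g=(b^2+h^*h)^{1/2}$. The element $hh^*$ is unitarily conjugate to $h^*h\le g^2$, and $\CW$ is invariant under unitary conjugation. So (i) gives
\[
\ip h{Wh}\le B(g)\le\CE(g)+\lambda\bigl(1+(4N)^6\bigr)\|h\|_2^2\;.
\]
By Lemma~\ref{lem:chain},
\[
\partial g=(\mathsf L_g+\mathsf R_g)^{-1}\bigl(h^*\partial h+(h^*\partial h)^\dagger\bigr)\;.
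\]
The operator $\mathsf L_g+\mathsf R_g$ commutes with $\dagger$, and $(\mathsf L_g+\mathsf R_g)^{-1}\mathsf L_g$ is a contraction. Hence $\|\partial g\|\le2\|k\,\partial h\|$ with $k=g^{-1}h^*$.

We have $\|k\|_\infty\le1$ and $\|k\|_2\le(4N)^{-3}$, so $\|k\|_6\le(4N)^{-1}$. H\"older's inequality then gives $\|k\,\Pi a\|_2\le\|k\|_6\|\Pi a\|_3\le\frac14\|a\|_2$ for $a\in\CH$. Consequently,
\[
\|\partial g\|\le2\|(\Pi^\perp\otimes\Id)\partial h\|+\tfrac12\|\partial h\|\;,
\]
and squaring completes the proof.
\end{proof}

\begin{proposition}[Frequency Bound]\label{prop:frequency}
Suppose that $X$ is fully $(-\lambda)$-convex. Put $\gamma=\|A\Pi\|$ and $\eta=\|Au\|_2^2/\|U\|^2$. For all sufficiently large $n$, if $\|U_{00}\|\le1.1\,\kappa\|U\|$ and $\eta\ge1$, then
\[
\eta\le\frac{N^6}{10}+240\,\gamma\;.
\]
\end{proposition}

\begin{proof}
We have $(\kappa+\lambda)(1.1\,\kappa)^2<2\lambda$ and $\liminf\|U\|>0$. So, for large $n$, \eqref{eq:key} gives
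\[
Q^\fl(U)+Q^\fr(U)+\bigl(J+\lambda\|U\|^2\bigr)+\kappa\|U_{11}\|^2\le4\lambda\|U\|^2\;.
\]
All four terms on the left are non-negative, and therefore
\begin{equation}\label{eq:small}
Q^\fl(U),\;Q^\fr(U),\;J\le4\lambda\|U\|^2\;,\qquad\|U_{11}\|^2\le4\cdot10^{-4}\|U\|^2\;.
\end{equation}

\emph{Large Values of $W$.} Since $B\le A+\lambda$ and these operators commute, $B^2\le A^2+\lambda A+\lambda B$. Also $(1-\kappa)\|U\|^2\le B(u)\le1$. Hence
\[
\|Wf\|_2^2=\|Bu\|_2^2\le\frac{\eta+\lambda}{1-\kappa}+\lambda\le1.1\,\eta\;.
\]
Let $\theta=7\eta$. From $(x-\theta)_+\le x^2/(4\theta)$ we get, for large $n$,
\[
\ip f{(W\wedge\theta)f}\ge\ip f{Wf}-\frac{1.1}{28}\ge\frac{23}{24}\;.
\]
By \eqref{eq:defs}, this forces $\tn{W\wedge\theta}\ge\frac{23}{24}s$. Functional calculus gives
\[
\tn{W\wedge\theta}^3+\tn{(W-\theta)_+}^3\le\tn W^3\le s^3\;,
\]
and $1-(23/24)^3\le1/8$. Thus $2(W-\theta)_+$ lies in $\CW$, and so does its conjugate $2(W'-\theta)_+$. By (i), $\ip Z{ZW'}\le\theta\|Z\|^2+\frac12B^\fr(Z)$. In other words,
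\begin{equation}\label{eq:coercive}
B^\fr(Z)\le2Q^\fr(Z)+14\,\eta\|Z\|^2\;.
\end{equation}

\emph{The Right Factor.} The non-negative form $Q^\fr$ acts only in the second factor, so $Q^\fr(U_{10}+U_{11})\le Q^\fr(U)$. Also $Q^\fr(U_{10})\le B^\fr(U_{10})\le(\gamma+\lambda)\|U\|^2$. It follows that
\[
Q^\fr(U_{11})\le2Q^\fr(U_{10}+U_{11})+2Q^\fr(U_{10})\le(10\lambda+2\gamma)\|U\|^2\;.
\]
Applying \eqref{eq:coercive} to $U_{11}$, and using \eqref{eq:small} and $\eta\ge1$, we find
\begin{equation}\label{eq:right}
\CE^\fr(U_{10})+\CE^\fr(U_{11})\le\Bigl(\gamma+\frac{20\lambda+4\gamma+0.0056\,\eta}{1-\kappa}\Bigr)\|U\|^2\le(6\gamma+0.006\,\eta)\|U\|^2\;.
\end{equation}

\emph{The Left Factor.} We apply Lemma~\ref{lem:onesided} in the first factor of $U$. By coassociativity (Corollary~\ref{cor:bochner}), the squared norm in its last term becomes
\[
\sum_{i,j}\|(\Pi^\perp\otimes\Id\otimes\Id)(\partial_j\otimes\Id)U_i\|^2=\sum_{i,j}\|(\Pi^\perp\otimes\partial_i)U_j\|^2=\CE^\fr(U_{10})+\CE^\fr(U_{11})\;.
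\]
Using \eqref{eq:small}, \eqref{eq:right}, and $\kappa+5\lambda+(4N)^6\lambda\le0.015\,N^6$, we obtain
\begin{align*}
\CE^\fl(U)&\le\kappa\|U\|^2+Q^\fl(U)+\ip U{WU}\\
&\le\tfrac12\CE^\fl(U)+\bigl(0.015\,N^6+48\gamma+0.048\,\eta\bigr)\|U\|^2\;.
\end{align*}
Finally, Corollary~\ref{cor:bochner} gives $\eta\|U\|^2=2\CE^\fl(U)+J$. Hence
\[
\eta\le0.06\,N^6+192\gamma+0.192\,\eta+4\lambda\le0.06\,N^6+192\gamma+0.2\,\eta\;,
\]
which implies the claim.
\end{proof}

\section{Noncommutative Inequalities}\label{sec:ineq}

\subsection{From Functional Inequalities to Semigroup Bounds}

We first record the standard implications. Part (b) is Gross's argument \cite{Gross,GrossClifford,OZ}, and part (c) is Nash's argument; see \cite[Chapter~6]{BGL}.

\begin{proposition}[Standard Implications]\label{prop:standard}
\leavevmode
\begin{enumerate}
\item[(a)] $\CP\le\CLS\le\frac32\CS$.
\item[(b)] If $\CLS<\infty$ and $1<p\le q<\infty$, then $\|P_t\|_{p\to q}\le1$ whenever $e^{2t/\CLS}\ge\frac{q-1}{p-1}$.
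\item[(c)] If $\CS<\infty$, then $\|P_t\|_{1\to\infty}\le\bigl(1-e^{-t/(3\CS)}\bigr)^{-3}$ for all $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For the first inequality, expand the entropy at $f=1+\delta g$ with $g=g^*\in\Poly$ and $\delta\to0$. For the second, if $\|f\|_2=1$, Jensen's inequality gives $\Ent(f^*f)\le3\log\|f\|_3^2\le3(\|f\|_3^2-1)$.

(b) Let $f\in\CM_+$ be invertible, and put $f_t=P_tf$ and $r=r(t)=1+(p-1)e^{2t/\CLS}$. The spectrum of $f_t$ stays in a compact subset of $(0,\infty)$, and for $t>0$,
\[
\omega(f_t^r)\,\frac{\mathrm d}{\mathrm dt}\log\|f_t\|_r=\frac{r'}{r^2}\Ent(f_t^r)-\CE(f_t^{r-1},f_t)\;.
\]
Lemma~\ref{lem:chain} and the Cauchy--Schwarz inequality for $\int_y^xz^{r/2-1}\dd z$ give
\[
\CE(f_t^{r/2})\le\frac{r^2}{4(r-1)}\CE(f_t^{r-1},f_t)\;.
\]
So the derivative is non-positive, and $\|P_tf\|_{r(t)}\le\|f\|_p$. This extends to all $f\ge0$ by approximation. For general $f$, applying $P_t$ to the positive matrix $\left(\begin{smallmatrix}|f^*|&f\\f^*&|f|\end{smallmatrix}\right)$ gives $\|P_tf\|_q^2\le\|P_t|f^*|\|_q\|P_t|f|\|_q$.

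(c) Let $f\in\CH$ with $\|f\|_1=1$, and put $y(t)=\|P_tf\|_2^2$. H\"older's inequality gives $y^{4/3}\le\|P_tf\|_3^2$, so $y'\le-\frac2{\CS}(y^{4/3}-y)$. Then $z=y^{-1/3}$ satisfies $z'\ge\frac2{3\CS}(1-z)$, whence $\|P_t\|_{1\to2}^2\le(1-e^{-2t/(3\CS)})^{-3}$. By duality, $\|P_t\|_{1\to\infty}\le\|P_{t/2}\|_{1\to2}^2$.
\end{proof}

\subsection{Positive Curvature}

Part (a) loses a factor $3/2$ in passing from the Sobolev inequality to the logarithmic one. The following scalar inequality allows us to avoid this loss.

\begin{lemma}[Cubic Majorant]\label{lem:scalar}
Let $2<p<3$, $\alpha=\frac{3(p-1)}{2p}$, and $\beta=1-\alpha=\frac{3-p}{2p}$. Put $v(x)=(\alpha x^p+\beta)^{1/3}$. Then, for all $0<y<x$,
\[
\frac{x^{p-1}-y^{p-1}}{x-y}\le p-1+(p-2)\bigl(v(x)+v(y)-2\bigr)\;.
\]
\end{lemma}

\begin{proof}
Define
\[
d(z)=z-1-\frac{z^{p-2}-1}{p-2}\ge0\;,\qquad\psi(x)=x-1-\frac2{p-1}\bigl(v(x)-1\bigr)\;.
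\]
The claim is equivalent to $\psi(x)+\psi(y)\le\frac2{x-y}\int_y^xd(z)\dd z$. Let $d_+=d\,\mathbf 1_{[1,\infty)}$ and $F(x)=2\int_0^1d_+(rx)\dd r$. The function $F$ is convex with $F(0)=0$, so $yF(x)\ge xF(y)$. Hence
\[
\frac2{x-y}\int_y^xd(z)\dd z\ge\frac{xF(x)-yF(y)}{x-y}\ge F(x)+F(y)\;,
\]
and it suffices to prove that $\psi\le F$.

We have $\psi(1)=0$ and $\psi'(x)=1-x^{p-1}(\alpha x^p+\beta)^{-2/3}$. This is non-negative, because $\alpha x^p+\beta\ge x^{\alpha p}$. Thus $\psi\le0=F$ on $(0,1]$. For $x=e^t\ge1$,
\[
1-\psi'(x)=x^{\frac{p-3}3}\bigl(1-\beta(1-x^{-p})\bigr)^{-\frac23}\;,\qquad1-F'(x)=x^{p-3}\Bigl(1+(3-p)\frac{1-x^{1-p}}{p-1}\Bigr)\;.
\]
Using $\log(1+z)\le z$ twice, we get
\[
\log\frac{1-\psi'(x)}{1-F'(x)}\ge(3-p)\int_0^t\Bigl(\frac23+\frac13e^{-pr}-e^{-(p-1)r}\Bigr)\dd r\;.
\]
The integrand is non-negative, since $\frac23+\frac13e^{-pr}\ge e^{-pr/3}\ge e^{-(p-1)r}$. So $\psi'\le F'$ on $[1,\infty)$.
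\end{proof}

\begin{theorem}[Sharp Sobolev Inequalities and Hypercontractivity]\label{thm:sharp}
Let $X$ satisfy Assumption~\ref{ass} and be fully $K$-convex with $K>0$. Then, for all $f\in\CD$ and $p\in[1,3]\setminus\{2\}$,
\begin{equation}\label{eq:family}
\frac{\|f\|_p^2-\|f\|_2^2}{p-2}\le\frac1K\,\CE(f)\;,
\end{equation}
and
\begin{equation}\label{eq:LSI}
\Ent(f^*f)\le\frac2K\,\CE(f)\;.
\end{equation}
Moreover, $\|P_t\|_{p\to q}\le1$ whenever $1<p\le q<\infty$ and $e^{2Kt}\ge\frac{q-1}{p-1}$, and $\|P_t\|_{1\to\infty}\le(1-e^{-Kt/3})^{-3}$ for all $t>0$.
\end{theorem}

\begin{proof}
By rescaling we may take $K=1$.

\emph{The Exponent $p=3$.} Let $0<\lambda<1$, $\kappa=-\lambda$, and $\sigma=\lambda$, so that $B=A+\lambda$. If \eqref{eq:target} were false, \eqref{eq:key} would give
\[
\|U\|^2\le J\le\lambda\|U\|^2+o(1)\;,
\]
contradicting $\liminf\|U\|>0$. Hence $\lambda\|f\|_3^2\le\CE(f)+\lambda\|f\|_2^2$ for all $f\in\CD$. Now let $\lambda\uparrow1$.

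\emph{Exponents $2<p<3$.} By \eqref{eq:modulus} it is enough to consider $f\ge0$. Replacing $f$ by $(f\wedge\delta^{-1})+\delta$ does not increase the energy, so we may also assume that $f$ is bounded and invertible. Put $f_t=P_tf$ and
\[
\Phi(t)=\|f_t\|_2^2+(p-2)\CE(f_t)-\|f_t\|_p^2\;.
\]
The function $\Phi$ is continuous on $[0,\infty)$ and tends to zero at infinity, because $f_t\to\omega(f)$ boundedly and in the graph norm. It thus suffices to show that $\Phi'(t)\le0$ for $t>0$.

Fix $t>0$, normalise so that $\|f_t\|_p=1$, and let $U=\partial f_t$. By \eqref{eq:bochner},
\begin{align*}
\tfrac12\Phi'(t)&=\CE(f_t^{p-1},f_t)-\|U\|^2-(p-2)\|Af_t\|_2^2\\
&\le\CE(f_t^{p-1},f_t)-(p-1)\|U\|^2-(p-2)\bigl(\CE^\fl(U)+\CE^\fr(U)\bigr)\;.
\end{align*}
Set $W=v(f_t)$, with $v$ as in Lemma~\ref{lem:scalar}. That lemma and Lemma~\ref{lem:chain} give
\[
\CE(f_t^{p-1},f_t)\le(p-1)\|U\|^2+(p-2)\bigl(\ip U{WU+UW}-2\|U\|^2\bigr)\;.
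\]
Since $\|W\|_3^3=\alpha+\beta=1$, the case $p=3$ shows that both $\ip h{Wh}$ and $\ip h{hW}$ are at most $\|h\|_2^2+\CE(h)$. Applying this in each tensor factor yields
\[
\ip U{WU+UW}-2\|U\|^2\le\CE^\fl(U)+\CE^\fr(U)\;.
\]
Therefore $\Phi'(t)\le0$.

\emph{The Logarithmic Inequality and the Semigroup.} For $f\in\CD\subset L^3$, the left-hand side of \eqref{eq:family} tends to $\frac12\Ent(f^*f)$ as $p\downarrow2$. This proves \eqref{eq:LSI}. Thus $\CLS\le1$ and $\CS\le1$, and the semigroup bounds follow from Proposition~\ref{prop:standard}.

\emph{Exponents $1\le p<2$.} We argue as in \cite{Beckner89}. Since $\CP\le1$, the spectrum of $A$ lies in $\{0\}\cup[1,\infty)$, and on this set $1-(p-1)^x\le(2-p)x$. For $p>1$, choose $t$ with $e^{-2t}=p-1$. Hypercontractivity gives
\[
\|f\|_2^2-\|f\|_p^2\le\|f\|_2^2-\|P_tf\|_2^2\le(2-p)\CE(f)\;.
\]
The case $p=1$ follows by continuity.
\end{proof}

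\begin{remark}[The Modified Inequality]
For bounded invertible $\rho\ge0$ in $\CD$, Lemma~\ref{lem:chain} gives $4\CE(\rho^{1/2})\le\CE(\rho,\log\rho)$. Hence \eqref{eq:LSI} implies \eqref{eq:MLSI}. For a general density, apply this to $(\rho\wedge R)+\delta$, and let first $\delta\downarrow0$ and then $R\to\infty$. This recovers the inequality of \cite{CGP} with the relaxed Fisher information used there.
\end{remark}

\begin{example}[Optimality]
Let $V=\frac12\sum_iX_i^2$, so that $X$ is a standard semicircular system and $K=1$. We have $\|1+\delta X_1\|_p^2=1+(p-1)\delta^2+o(\delta^2)$ and $P_tX_1=e^{-t}X_1$. Expanding at $1+\delta X_1$ therefore shows that the constants in \eqref{eq:family} and \eqref{eq:LSI}, and the hypercontractivity time, are optimal.

For $0<r<1$, let $f=(1-rX_1+r^2)^{-1}$. Then $\partial_1f=rf\otimes f$. The semicircular Cauchy transform takes the value $r$ at $r+1/r$, and differentiating this relation gives
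\[
\|f\|_2^2=\frac1{1-r^2}\;,\qquad\CE(f)=\frac{r^2}{(1-r^2)^2}\;,\qquad\|f\|_3^2=\frac1{(1-r^2)^2}\;.
\]
So each of these resolvents gives equality in \eqref{eq:family} at $p=3$. As $r\uparrow1$, we have $\|f\|_2/\|f\|_3\to0$. By H\"older's inequality, $\|f\|_p/\|f\|_3\to\infty$ for every $p>3$. Hence $\CD$ does not embed in $L^p$ for any $p>3$.

For $m=1$ and this potential, \eqref{eq:family} with $p>2$ is the zonal case of Beckner's inequality for the Poisson semigroup of the three-sphere \cite{Beckner93}.
\end{example}

\subsection{Non-Negative Curvature}

\begin{theorem}[Dimension-Free Comparison of Constants]\label{thm:convex}
Let $X$ satisfy Assumption~\ref{ass} and be fully $(-10^{-6}/\CP)$-convex. This holds in particular if $X$ is fully $0$-convex. Then $\CS\le10^6\,\CP$. Consequently,
\[
\CP\le\CLS\le\tfrac32\,\CS\le\tfrac32\cdot10^6\,\CP<\infty\;,
\]
and $P_t$ satisfies the bounds of Proposition~\ref{prop:standard}.
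\end{theorem}

\begin{proof}
Rescale so that $\CP=1$, and take the parameters \eqref{eq:parameters} with $\sigma=\lambda$. Then $\Pi$ is the projection onto the constants, so $N=1$ and $\gamma=0$. As $B\le A+\lambda$, it is enough to prove \eqref{eq:target}. Suppose that it is false, and apply Proposition~\ref{prop:extremal}. The spectral gap gives $\eta\ge1$. So Proposition~\ref{prop:frequency} yields the contradiction $\eta\le1/10$ once we show that
\begin{equation}\label{eq:U00}
\|U_{00}\|\le(\kappa+4\lambda)\|U\|+o(1)\;.
\end{equation}

\emph{Linear Elements.} For a unit vector $z\in\mathbb C^m$, put $Y=\sum_iz_i(X_i-\omega(X_i))$. Then $\|Y\|_2^2\le\CE(Y)=1$. Suppose first that $z$ is real, and let $m_k=\omega(Y^k)$. Direct computation gives $\CE(Y^2)=2m_2$ and $\CE(Y^3)=2m_4+3m_2^2$. The Poincar\'e inequality and $m_3^2\le m_2m_4$ then give
\[
m_4\le m_2^2+2m_2\le3\;,\qquad m_6\le m_3^2+2m_4+3m_2^2\le12\;.
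\]
Splitting a complex $z$ into real and imaginary parts, we get $\|Y\|_6\le\sqrt2\cdot12^{1/6}<2.2$.

\emph{The Variance of $W$.} Let $\mu$ be the distribution of $|f^*|$. Its mean is at least $|\omega(f)|$, so its variance is at most $\Var(f)$. Since $w$ is non-decreasing and $w(x)/x$ is non-increasing,
\[
y\,|w(x)-w(y)|\le w(y)\,|x-y|\qquad\text{for all }x,y\ge0\;.
\]
Take the $L^2(\mu)$-norm in $x$, integrate in $y$ against $\mu$, and use Cauchy--Schwarz. This gives
\[
|\omega(f)|\Var(W)^{1/2}\le\sqrt2\,\|W\|_2\Var(f)^{1/2}\;.
\]

\emph{Proof of \eqref{eq:U00}.} Choose $z$ so that $\CE(Y,u)=\|U_{00}\|$. Since $\omega(Y)=0$ and $Bu=Wf$,
\[
\|U_{00}\|=\ip Y{Au}=\kappa\ip Yu+\ip Y{W(f-\omega(f))}+\omega(f)\ip Y{W-\omega(W)}\;.
\]
The first term has modulus at most $\kappa\Var(u)^{1/2}\le\kappa\|U\|$. By H\"older's inequality and the two preceding steps, the other two contribute at most
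\[
(2.2+\sqrt2)\|W\|_3\Var(f)^{1/2}\le4\lambda\|\partial f\|=4\lambda\|U\|+o(1)\;.\qedhere
\]
\end{proof}

\begin{remark}[Covariance]
Let $\operatorname{Cov}(X)$ be the covariance matrix of $X$. Testing with linear elements gives $\|\operatorname{Cov}(X)\|\le\CP$. For fully $0$-convex tuples, the preprint \cite{DiezKLS} proves the reverse inequality up to a universal factor. Combined with that result, Theorem~\ref{thm:convex} shows that $\CLS$ and $\CS$ are also comparable to $\|\operatorname{Cov}(X)\|$, with universal constants.
\end{remark}

\subsection{Arbitrary Potentials}

\begin{theorem}[Self-Improvement of Hypercontractivity]\label{thm:general}
Under Assumption~\ref{ass} alone, the following are equivalent:
\begin{enumerate}
\item $\CLS<\infty$;
\item $P_t$ is bounded from $L^2$ to $L^3$ for some $t>0$;
\item $\CS<\infty$;
\item $\|P_t\|_{1\to\infty}=O(t^{-3})$ as $t\downarrow0$.
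\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:standard}, (3) implies (1) and (4), and each of these implies (2). So assume (2). Take the parameters \eqref{eq:parameters}, and rescale so that $\|T\|\le\lambda$. For $L\ge1$, let $\Pi_L=\mathbf 1_{[0,L]}(A)$. This projection factors through every $P_t$, so $N_L=\|\Pi_L\|_{2\to3}$ is finite. In particular, $N<\infty$.

Suppose that \eqref{eq:target} is false for every $\sigma\in(0,\lambda]$, and apply Proposition~\ref{prop:extremal} for each $\sigma$. Since $B\ge\lambda$ and $\ip f{Wf}\le1$,
\[
\lambda\|\Pi_Lu\|_2^2\le\ip{\Pi_Lu}{Wf}\le\ip{\Pi_Lu}{W\Pi_Lu}^{1/2}\le\sigma^{1/2}N_L\|\Pi_Lu\|_2\;.
\]
Together with $B(u)\le1$, this gives
\[
\|u\|_2^2\le\frac{\sigma N_L^2}{\lambda^2}+\frac1{L-\kappa}\;.
\]
Hence $\sup_n\|u_n\|_2\to0$ as $\sigma\to0$. In particular, for small $\sigma$ and large $n$ we have $\|U\|^2\ge B(u)-\lambda\|u\|_2^2\ge\frac12$.

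By Proposition~\ref{prop:dab}, $U=(A^e+T+1)\,\partial(A+1)^{-1}u$. As $\|(\Pi\otimes\Pi)A^e\|\le2$ and $\|\partial(A+1)^{-1}\|\le\frac12$, it follows that $\|U_{00}\|\le2\|u\|_2$. By Cauchy--Schwarz, $\eta\ge\|U\|^2/\|u\|_2^2$. Taking $\sigma$ small and then $n$ large, we therefore obtain both $\|U_{00}\|\le\kappa\|U\|$ and $\eta>N^6+240$. Since $\gamma\le1$, this contradicts Proposition~\ref{prop:frequency}.

Thus \eqref{eq:target} holds for some $\sigma>0$. As $\CP<\infty$, there is a constant $C$ with $\|f-\omega(f)\|_3^2\le C\,\CE(f)$ on $\CD$. For $f\ge0$, put $a=\omega(f)$ and $b=\|f-a\|_3$. Then
\[
\omega(f^3)\le a^3+3ab^2+b^3\le(a^2+3b^2)^{3/2}\;,
\]
so $\|f\|_3^2\le\|f\|_2^2+3C\,\CE(f)$. By \eqref{eq:modulus}, this extends to all $f\in\CD$.
\end{proof}

\begin{example}[Failure Without Convexity]\label{ex:failure}
Let $m=1$ and $V(x)=x^4/4-x^2$, and let $X$ have the law
\[
\mathrm d\mu=\frac1{2\pi}x^2\sqrt{4-x^2}\dd x\qquad\text{on }[-2,2]\;.
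\]
On this interval, $2\,\mathrm{p.v.}\!\int(x-y)^{-1}\dd\mu(y)=x^3-2x=V'(x)$, so the Schwinger--Dyson equation holds. Let $\chi\ne0$ be a real smooth function supported in $[-1,1]$, and put $f_\delta(x)=\chi(x/\delta)$.

The divided difference $f_\delta^{[1]}(x,y)$ vanishes unless one of its arguments lies in $[-\delta,\delta]$, and it is bounded by $C/|y|$ when $|x|\le\delta$. Since $\int y^{-2}\dd\mu(y)=1$, we get $\CE(f_\delta)=O(\delta^3)$. On the other hand, $\|f_\delta\|_2^2$ is of order $\delta^3$, and Jensen's inequality gives
\[
\Ent(f_\delta^2)\ge\|f_\delta\|_2^2\,\log\frac1{\mu([-\delta,\delta])}\;.
\]
Letting $\delta\downarrow0$ shows that $\CLS=\infty$, so all four statements of Theorem~\ref{thm:general} fail.
\end{example}

\begin{remark}[Remaining Questions]
The numerical constants in Theorem~\ref{thm:convex} are not optimised. In Example~\ref{ex:failure}, the Hessian $x^2+xy+y^2-2$ is at least $-2$, and $\CP\le8$. So $10^{-6}$ cannot be replaced by $16$, but we do not know the exact threshold. Also, our proofs use the lower bound on the Hessian. We do not know whether the strong gradient estimate of \cite{CGP}, which follows from that bound and suffices for \eqref{eq:MLSI}, implies \eqref{eq:LSI} on its own.
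\end{remark}

\begin{thebibliography}{99}

\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math.\ 1123, Springer, 1985, 177--206.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{Beckner89} W.~Beckner, \emph{A generalized Poincar\'e inequality for Gaussian measures}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{105} (1989), 397--400.

\bibitem{Beckner93} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann.\ of Math.\ \textbf{138} (1993), 213--242.

\bibitem{Biane} P.~Biane, \emph{Free hypercontractivity}, Comm.\ Math.\ Phys.\ \textbf{184} (1997), 457--474.

\bibitem{Bozejko} M.~Bo\.zejko, \emph{Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$}, Infin.\ Dimens.\ Anal.\ Quantum Probab.\ Relat.\ Top.\ \textbf{2} (1999), 203--220.

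\bibitem{CGP} A.~Chandra, M.~Gordina, and M.~Peev, \emph{Free Bakry--\'Emery calculus}, arXiv:2608.23948, 2026.

\bibitem{CS} F.~Cipriani and J.-L.~Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J.\ Funct.\ Anal.\ \textbf{201} (2003), 78--120.

\bibitem{Dab} Y.~Dabrowski, \emph{A free stochastic partial differential equation}, Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.\ \textbf{50} (2014), 1404--1455.

\bibitem{DiezObata} C.-P.~Diez, \emph{Obata's rigidity theorem in free probability}, arXiv:2603.05466, 2026.

\bibitem{DiezKLS} C.-P.~Diez, \emph{Convexity, the spectrum of free Laplacians and geometric consequences: a free KLS bound}, arXiv:2610.22109, 2026.

\bibitem{FI} R.~L.~Frank and P.~Ivanisvili, \emph{The sharp log Sobolev inequality on finite cycles}, 2026.

\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer.\ J.\ Math.\ \textbf{97} (1975), 1061--1083.

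\bibitem{GrossClifford} L.~Gross, \emph{Hypercontractivity and logarithmic Sobolev inequalities for the Clifford--Dirichlet form}, Duke Math.\ J.\ \textbf{42} (1975), 383--396.

\bibitem{GS} A.~Guionnet and D.~Shlyakhtenko, \emph{Free monotone transport}, Invent.\ Math.\ \textbf{197} (2014), 613--661.

\bibitem{Nelson} E.~Nelson, \emph{The free Markoff field}, J.\ Funct.\ Anal.\ \textbf{12} (1973), 211--227.

\bibitem{OZ} R.~Olkiewicz and B.~Zegarlinski, \emph{Hypercontractivity in noncommutative $L_p$ spaces}, J.\ Funct.\ Anal.\ \textbf{161} (1999), 246--285.

\bibitem{Rothaus} O.~S.~Rothaus, \emph{Hypercontractivity and the Bakry--Emery criterion for compact Lie groups}, J.\ Funct.\ Anal.\ \textbf{65} (1986), 358--367.

\bibitem{Voi} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, V: Noncommutative Hilbert transforms}, Invent.\ Math.\ \textbf{132} (1998), 189--227.

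\bibitem{XZ} X.~Xie and H.~Zhang, \emph{Sharp hypercontractivity for free group von Neumann algebras}, arXiv:2606.03423, 2026.

\bibitem{Yao} G.~Yao, \emph{Sharp logarithmic Sobolev inequalities on free groups by variational comparison}, arXiv:2609.17303, 2026.

\end{thebibliography}

\end{document}
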